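\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Does the Inclusive Structure Function Determine\\[1mm]
Its Heavy Quark Part at Small $x$?}

\vskip 1cm
{\bf Abstract}
\vskip 0.3cm
\begin{minipage}{0.88\textwidth}
Quark mass effects in DIS are studied within the leading-order dipole formula, for an arbitrary flavour-independent dipole cross section. It is shown that at every $Q^2$ the heavy quark structure function is an explicit integral transform of the light quark one. This gives the scaling limit of $F_2-2.75F_2^c$ in closed form. For a non-negative unintegrated gluon distribution, the known lower bound on $F_2^c/F_2$ is replaced by lower and upper bounds which are built from $F_2$ alone and converge geometrically to the exact ratio.
\end{minipage}

\vskip 0.5cm
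{\bf Keywords}
\vskip 0.3cm
Heavy Quark Production -- Dipole Picture -- Gluon-Independent Bounds
\end{center}

\section{Introduction}

The combined H1 and ZEUS measurements~\cite{HERA} show that charm production makes up as much as a third of the deep inelastic scattering (DIS) cross section at small $x$. The theory of the structure functions $F_2^c$ and $F_2^b$ is far advanced. The heavy flavour corrections at $Q^2\gg m^2$ are known to three loops~\cite{Buza,Ablinger}, and the dipole formula with massive quarks is known to one loop~\cite{BLP}. These predictions need a fitted gluon distribution or dipole cross section as input.

Much less is known about what follows from $F_2$ itself. Kisselev and Petrov~\cite{KP1,KP2} argued that the difference between the light and heavy quark contributions, taken at equal charges, has a finite limit as $Q^2\to\infty$. Together with Ryutin~\cite{KPR} they concluded, at order $\alpha_s$, that
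\begin{equation}\label{Sigma}
\Sigma=F_2-2.75\,F_2^c
\end{equation}
scales, and they compared with the data the estimate
\begin{equation}\label{old}
\frac{F_2^c(x,Q^2)}{F_2(x,Q^2)}>0.4\left(1-\frac{F_2(x,m_c^2)}{F_2(x,Q^2)}\right).
\end{equation}
A similar estimate for beauty is given in~\cite{KP2,KP3}. These estimates are one-sided and neglect corrections in $m^2/Q^2$. They rest on an inequality between coefficient functions which was checked only at small momentum fractions. The limit of $\Sigma$ was left as an integral over the unknown gluon distribution.

There are several other approaches. In high-energy factorization~\cite{CCH,CH} the massive and massless structure functions are related in Mellin space by a ratio of impact factors. This underlies Catani's evolution equations for observables~\cite{Catani} and the predictions of $F_2^c$ from fits of $F_2$ in~\cite{MP}. Ewerz, von Manteuffel and Nachtmann~\cite{EMN} derived correlated bounds on $F_L/F_2$ and $F_2^c/F_2$. They do not assume flavour independence, and the second ratio by itself remains free. Jeong et al.~\cite{JKLR} extracted the dipole cross section from $F_2$ approximately, and noted that they could not invert the massive problem exactly. H\"anninen, Ilmavirta and Kykk\"anen~\cite{HIK} recently proved injectivity for massless quarks and asymptotically truncated kernels.

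We work with the dipole formula~\cite{NZ,Mueller}, which contains the leading powers of $\alpha_s\ln(1/x)$ to all orders, as well as multiple scattering. As in~\cite{KPR}, the quarks $q=u,d,s$ are massless and the charges are factored out. We write $f=F_2^q/e_q^2$ and $F_2^{H\bar H}=F_2^H/e_H^2$ for $H=c,b$, so that
\begin{equation}\label{total}
F_2=\tfrac23 f+\tfrac49F_2^{c\bar c}+\tfrac19F_2^{b\bar b}.
\end{equation}
For a quark of mass $m$ the dipole formula reads
\begin{equation}\label{dip}
F_2^{H\bar H}(Q^2)=Q^2\int_0^1dz\,\big[(1-2u)S(t)+(m^2+4u^2Q^2)P(t)\big],
\end{equation}
where $u=z(1-z)$, $t=m^2+uQ^2$ and
\begin{equation}\label{PS}
\begin{split}
P(t)&=\frac{N_c}{4\pi^3}\int_0^\infty r\,dr\,\sigma(r)K_0^2(\sqrt t\,r),\\
S(t)&=\frac{N_c}{4\pi^3}\int_0^\infty r\,dr\,\sigma(r)\,tK_1^2(\sqrt t\,r).
\end{split}
\end{equation}
At $m=0$ this gives $f$, and the term with $4u^2Q^2$ gives its longitudinal part $f_L$.

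The dipole cross section $\sigma$ also depends on an energy variable, $x$ or $W$. We keep this variable fixed and do not display it. We assume that $\sigma$ is the same for all flavours and all $Q^2$, and that
\begin{equation}\label{growth}
|\sigma(r)|\le\text{const}\cdot r^{2-2\gamma}\quad\text{for some }0<\gamma<1 .
\end{equation}
Any bounded $\sigma$ which vanishes like $r^2$, up to logarithms, satisfies~(\ref{growth}).

The aim of this paper is to turn the estimate~(\ref{old}) into an equality. In Section~2 we express $F_2^{H\bar H}$ through $f$ in closed form, Eq.~(\ref{main}), and find the limit of $\Sigma$. In Section~3 we show that this transform preserves a cone of positive functions and increases none of them by more than $5\%$, Eq.~(\ref{key}). In Section~4 this property is used to eliminate $f$ in favour of the full $F_2$. The outcome is a convergent sequence of two-sided bounds, Eqs.~(\ref{hier}) and~(\ref{alone}), valid at every $Q^2$.

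\section{Exact relations between structure functions}

We begin with massless quarks. Their photon virtuality is denoted by $s$, and we put
\[
\theta=s\frac{d}{ds},\qquad \langle h\rangle_s=\int_0^1dz\,h(us).
\]
Equation~(\ref{dip}) becomes
\begin{equation}\label{massless}
f(s)=s\langle S\rangle_s+\langle4t^2P-2tS\rangle_s,\qquad f_L(s)=\langle4t^2P\rangle_s .
\end{equation}
By~(\ref{growth}), $P=O(t^{\gamma-2})$ and $S=O(t^{\gamma-1})$ on the whole half-line, and the same holds for all their derivatives with respect to $\ln t$. Hence $\theta^jf$ and $\theta^jf_L$ are $O(s^\gamma)$ for every $j$. The relations $K_0'=-K_1$ and $(\rho K_1(\rho))'=-\rho K_0(\rho)$ give $S'=tP'$, that is
\begin{equation}\label{V}
V'=-P,\qquad V\equiv S-tP .
\end{equation}

All the massless averages that we need can be expressed through $\Phi=f-\frac32f_L$:
\begin{equation}\label{three}
\begin{gathered}
f_L=\theta(1-\theta)\Phi,\qquad
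s\langle tP\rangle_s=\tfrac12(1-\theta)(1+2\theta)\Phi,\\
s\langle S\rangle_s=\tfrac12(2-\theta)(1+2\theta)\Phi .
\end{gathered}
\end{equation}
To prove this, note that in each identity the difference of the two sides has the form $\int dr\,r^{-3}\sigma(r)\,\omega(sr^2)$, with $\omega$ independent of $\sigma$. The integral converges absolutely for $\sigma=r^{2-2\beta}$, $0<\beta<1$, and is then a Mellin transform of $\omega$. So it suffices to check these powers.

For a power, scaling and~(\ref{V}) give, in a suitable normalization, $P=t^{\beta-2}$ and $S=\frac{2-\beta}{1-\beta}\,t^{\beta-1}$. Put $b=s^\beta\,\Gamma(\beta)^2/\Gamma(2\beta)$. Then $s\langle t^{\beta-1}\rangle_s=b$ and $\langle t^\beta\rangle_s=\beta b/(2+4\beta)$, so that
\[
f_L=\frac{2\beta\,b}{1+2\beta},\qquad
f=\frac{(2+3\beta-3\beta^2)\,b}{(1-\beta)(1+2\beta)},\qquad
\Phi=\frac{2b}{(1-\beta)(1+2\beta)} .
\]
Since $\theta$ acts as multiplication by $\beta$, Eqs.~(\ref{three}) follow. The first of them is the known ratio of the longitudinal and total impact factors~\cite{CH}.

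Thus $\Phi$ obeys the equation
\begin{equation}\label{ode}
\big[1+\tfrac32\theta(1-\theta)\big]\Phi=f .
\end{equation}
The homogeneous solutions are $s^{1+p}$ and $s^{-p}$, where
\[
p(1+p)=\tfrac23,\qquad p=\frac{\sqrt{33}-3}{6}=0.457427\ldots
\]
Both are excluded by $\Phi=O(s^\gamma)$. Therefore $\Phi$ and $\bar f\equiv(1+\theta)\Phi$ are determined by $f$:
\begin{equation}\label{green}
\Phi(s)=\int_0^\infty\frac{d\tau}{\tau}\,g(\tau)f(s/\tau),\qquad
\bar f(s)=\int_0^\infty\frac{d\tau}{\tau}\,k(\tau)f(s/\tau),
\end{equation}
\begin{equation}\label{kern}
g(\tau)=\frac{2}{\sqrt{33}}\min(\tau^{1+p},\tau^{-p}),\qquad
k(\tau)=\begin{cases}c_+\tau^{1+p},&\tau<1,\\ c_-\tau^{-p},&\tau>1.\end{cases}
\end{equation}
Here $c_+=2(2+p)/\sqrt{33}=0.85557$ and $c_-=2(1-p)/\sqrt{33}=0.18890$. Both kernels are positive and have unit integral in $d\tau/\tau$.

We now turn to $m>0$. Put $M=2m$ and $\bar Q^2=Q^2+M^2$, and define an average and an averaged divided difference,
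\begin{equation}\label{ED}
\mathrm E[X]=\frac1\pi\int_0^{M^2}\!\frac{X(s)\,ds}{\sqrt{s(M^2-s)}},\qquad
\mathcal DX(Q^2)=\mathrm E\left[\frac{X(\bar Q^2)-X(s)}{\bar Q^2-s}\right].
\end{equation}
We shall use repeatedly the elementary integral
\begin{equation}\label{elem}
\frac1\pi\int_{s_1}^{s_2}\frac{ds}{|s_0-s|\sqrt{(s-s_1)(s_2-s)}}=\frac{1}{\sqrt{(s_0-s_1)(s_0-s_2)}},\quad s_0\notin[s_1,s_2].
\end{equation}
In particular, $\mathrm E[1/(\bar Q^2-s)]=1/(Q\bar Q)$.

Let $\langle h\rangle_m=\int_0^1dz\,h(m^2+uQ^2)$, where $h$ is continuous for $t>0$ and integrable at $t=0$. With $t$ as the integration variable,
\[
\langle h\rangle_m=\frac2Q\int_{m^2}^{\bar Q^2/4}\frac{h(t)\,dt}{\sqrt{\bar Q^2-4t}},\qquad
s\langle h\rangle_s=2\sqrt s\int_0^{s/4}\frac{h(t)\,dt}{\sqrt{s-4t}} .
\]
Inserting the second expression into $\mathrm E$ and exchanging the integrations, as in Abel's inversion, we find
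\begin{equation}\label{abel0}
\mathrm E\big[s\langle h\rangle_s\big]=2\int_0^{m^2}\!h\,dt,\qquad
\mathrm E\left[\frac{s\langle h\rangle_s}{\bar Q^2-s}\right]=\frac2Q\int_0^{m^2}\!\frac{h\,dt}{\sqrt{\bar Q^2-4t}} .
\end{equation}
The last integral is exactly the part of the massless average at $s=\bar Q^2$ which is absent from the massive one. Hence
\begin{equation}\label{abel}
\langle h\rangle_m=\mathcal D\big[s\langle h\rangle_s\big].
\end{equation}

To apply~(\ref{abel}), we write the integrand of~(\ref{dip}), including the factor $Q^2$, as
\[
(\bar Q^2-2m^2-2t)S+(4t^2-4m^2t)P+m^2(\bar Q^2-4t)P .
\]
With $v=|1-2z|$ one has $\bar Q^2-4t=v^2Q^2$ and, by~(\ref{V}), $dV/dv=vQ^2P/2$. Integration by parts gives $\langle(\bar Q^2-4t)P\rangle_m=2V(m^2)-2\langle V\rangle_m$. Therefore
\[
F_2^{H\bar H}=2m^2V(m^2)+\bar Q^2\langle S\rangle_m+\big\langle4t^2P-2tS-2m^2(2S+tP)\big\rangle_m .
\]
We now use~(\ref{abel}), the rule $\bar Q^2\,\mathcal DX=\mathcal D[sX]-\mathrm E[X]$, and Eq.~(\ref{massless}). Up to a term independent of $Q^2$, the result is $\mathcal D\big[sf-2m^2s\langle2S+tP\rangle_s\big]$. By~(\ref{three}) and~(\ref{ode}),
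\[
2s\langle2S+tP\rangle_s=(5+7\theta-6\theta^2)\Phi=4f+\bar f .
\]
The constant term is fixed by the vanishing of~(\ref{dip}) at $Q^2=0$. The limit $Q^2\to0$ may be taken under $\mathrm E$, since the divided differences stay bounded. We arrive at
\begin{equation}\label{compact}
F_2^{H\bar H}(Q^2)=\mathcal DY(Q^2)-\mathcal DY(0),\qquad Y(s)=(s-M^2)f(s)-m^2\bar f(s).
\end{equation}

Let us evaluate the constant $\Delta[f]\equiv\mathcal DY(0)$. Substituting $s=M^2\sin^2\varphi$ in~(\ref{ED}) and integrating $1/\cos^2\varphi$ by parts, we get $\mathcal DX(0)=2\,\mathrm E[\theta X]/M^2$. Also $\mathcal D[(s-M^2)f](0)=\mathrm E[f]$. With~(\ref{ode}) this gives three equivalent forms,
\begin{equation}\label{Delta}
\Delta[f]=\mathrm E\big[f-\tfrac12\theta\bar f\big]=\mathrm E\big[(1-\theta)(1+2\theta)\Phi\big]=\mathrm E\big[\tfrac43f-\bar f+\tfrac23\Phi\big].
\end{equation}
Writing out~(\ref{compact}), we obtain the basic relation of this paper. For every $\sigma$ obeying~(\ref{growth}) and every $Q^2>0$,
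\begin{equation}\label{main}
\begin{split}
F_2^{H\bar H}(Q^2)=Tf(Q^2)\equiv{}&\frac{Q}{\bar Q}\,f(\bar Q^2)-\frac{m^2}{Q\bar Q}\,\bar f(\bar Q^2)-\Delta[f]\\
&+\mathrm E\left[\frac{(M^2-s)f(s)+m^2\bar f(s)}{\bar Q^2-s}\right].
\end{split}
\end{equation}
The dipole cross section has disappeared. The formulae~(\ref{green}), (\ref{Delta}) and~(\ref{main}) define the linear operator $T$ and the functional $\Delta$ on any smooth function whose $\theta$-derivatives are all $O(s^\gamma)$.

The transform is stable against errors in $f$. Use the last form of~(\ref{Delta}) in~(\ref{main}). The terms containing $f(s)$ under $\mathrm E$ have total absolute weight $\frac13+Q/\bar Q$. The kernel $k-\frac23g$ has absolute integral $3/\sqrt{33}$. Each of the two remaining terms with $\bar f$ has weight $m^2/(Q\bar Q)$. Hence a change of $f$ by at most $\varepsilon$ at all $s$ changes $Tf(Q^2)$ by at most
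\begin{equation}\label{stable}
\left(\frac13+\frac{3}{\sqrt{33}}+\frac{2(Q^2+m^2)}{Q\bar Q}\right)\varepsilon<3\varepsilon\qquad(Q^2\ge m^2/2).
\end{equation}

Expanding~(\ref{main}) at large $Q^2$, we find
\begin{equation}\label{expand}
f-Tf=\Delta[f]+\frac{m^2}{Q^2}\big(2f-4\theta f+\bar f\big)+\frac{\mathrm E[Y]}{Q^2}+O(Q^{2\gamma-4}),
\end{equation}
where the functions outside $\Delta$ and $\mathrm E$ are taken at $Q^2$. So the difference of the light and heavy structure functions scales, and its limit is $\Delta[f]$. The second form of~(\ref{Delta}), together with~(\ref{three}) and~(\ref{abel0}), also gives
\begin{equation}\label{DeltaP}
\Delta[f]=4\int_0^{m^2}t\,P(t)\,dt .
\end{equation}
For any non-negative $\sigma\not\equiv0$ this limit is strictly positive and increases with the mass.

The case $\sigma\propto r$ provides a check. With $P=t^{-3/2}$ we have $f=11\pi\sqrt s/4$, $\bar f=3\pi\sqrt s$ and $\Delta=8m$. Both~(\ref{main}) and the direct integration of~(\ref{dip}) give
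\begin{equation}\label{example}
F_2^{H\bar H}=\frac{11Q^2-12m^2}{2Q}\arctan\frac{Q}{2m}+3m .
\end{equation}

\section{Inequalities between structure functions}

From now on we assume that the unintegrated gluon distribution is non-negative:
\begin{equation}\label{pos}
\sigma(r)=\int d\mu(\kappa)\,\big[1-J_0(\kappa r)\big],\qquad d\mu\ge0 .
\end{equation}
This is the counterpart of the condition $\partial g/\partial\ln Q^2>0$ imposed on the gluon density in~\cite{KP2,KP3}. It holds, for example, in the saturation model of~\cite{GBW}.

Let $\mathcal K$ be the cone of functions
\begin{equation}\label{cone}
h(s)=\int_{w>0}d\lambda(w)\,h_w(s),\qquad h_w(s)=\frac{s}{s+w},\qquad d\lambda\ge0,
\end{equation}
which are $O(s^\gamma)$. This is the mass dispersion relation of generalized vector dominance~\cite{GVD}, with a non-negative weight. The cone is invariant under rescalings of $s$.

We first show that $f\in\mathcal K$. Feynman parametrization gives
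\[
\int_0^\infty r\,dr\,J_0(\kappa r)K_0^2(\sqrt t\,r)=\frac12\int_0^1\frac{d\zeta}{t+a},\qquad a=\zeta(1-\zeta)\kappa^2,
\]
and therefore
\begin{equation}\label{Ppos}
t^2P(t)=\frac{N_c}{8\pi^3}\int d\mu(\kappa)\int_0^1d\zeta\;a\,h_a(t).
\end{equation}
By~(\ref{massless}), $f_L\in\mathcal K$. The only $O(s^\gamma)$ solution of the first equation in~(\ref{three}) is
\[
\Phi(s)=\int_0^\infty\frac{d\tau}{\tau}\,\min(1,\tau)\,f_L(s/\tau).
\]
So $\Phi\in\mathcal K$, and hence $f=\Phi+\frac32f_L\in\mathcal K$.

Equation~(\ref{Ppos}) allows a comparison with~\cite{KP2}. Put $u=\zeta(1-\zeta)$ and $\nu=m^2/\kappa^2$. By~(\ref{DeltaP}), the kernel of $\Delta$ with respect to $\kappa^2d\mu$ is proportional to the left-hand side of
\[
4\int_0^1\!d\zeta\,u\ln\Big(1+\frac\nu u\Big)=\int_0^1\!d\zeta\left[(1-2u)\ln\Big(1+\frac\nu u\Big)-\frac{(1-4u)\nu}{\nu+u}\right].
\]
The equality follows by parts from $1-6u=d[u(1-2\zeta)]/d\zeta$. Up to normalization, the right-hand side is the sum of the coefficient functions in Eq.~(34) of~\cite{KP2}, integrated over the momentum fraction. Thus~(\ref{Delta}) is the small-$x$ form of the scaling function found there, now expressed through an observable.

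Next we compute the action of $T$ on the generators of the cone. Put $y=\sqrt{w/(w+M^2)}$. From~(\ref{elem}),
\[
\mathcal Dh_w=\frac{y}{Q^2+w+M^2},\qquad
\mathcal D\big[(s-M^2)h_w\big]=1-\frac{y\,(w+M^2)}{Q^2+w+M^2}.
\]
By~(\ref{green}), $\bar h_w=\int(dw'/w')\,k(w'/w)\,h_{w'}$. We insert these expressions into~(\ref{compact}) and change from $w'$ to $y'=\sqrt{w'/(w'+M^2)}$, for which $dy'=2m^2y'\,dw'/[w'(w'+M^2)]$. This gives
\begin{equation}\label{Thw}
Th_w=y\,h_{w+M^2}+\frac12\int_0^1dy'\,k(w'/w)\,h_{w'+M^2}.
\end{equation}
All the weights are non-negative.

The functional $\Delta$ is also non-negative on the generators. Indeed, $(1-\theta)h_w=h_w^2\ge0$, and the kernel $g+2\tau g'$ is positive because $p<\frac12$. So the second form of~(\ref{Delta}) gives $\Delta[h_w]\ge0$. Letting $Q^2\to\infty$ in~(\ref{expand}) and~(\ref{Thw}), we obtain
\begin{equation}\label{mass}
y+\frac12\int_0^1dy'\,k(w'/w)=1-\Delta[h_w]\le1 .
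\end{equation}

It remains to bound the ratio $R=Th_w(Q^2)/h_w(Q^2)$. In units $M=1$,
\[
R=y\,\frac{Q^2+w}{Q^2+w+1}+\frac12\int_0^1dy'\,k(w'/w)\,\frac{Q^2+w}{Q^2+w'+1}.
\]
The first fraction is at most $1$, and so is the second when $w'\ge w$. For $w'<w$ we use
\begin{equation}\label{two}
\frac{Q^2+w}{Q^2+w'+1}\le\min\left\{1+\frac{w-w'}{Q^2+1},\ \frac{w+1}{w'+1}\right\}.
\end{equation}
The first of these estimates, with~(\ref{mass}) and $dy'\le dw'/(2w'^2)$, gives
\[
R\le1+\frac{c_+}{4(Q^2+1)}\int_0^1\tau^{p-1}(1-\tau)\,d\tau=1+\frac{3c_+}{8(Q^2+1)}<1+\frac{1}{3(Q^2+1)}.
\]
For the second estimate put $\xi=1-y^2$. Using $k\le c_-$ for $w'>w$, we have
\[
R\le y+\frac{c_-}{2}(1-y)+\frac{c_+}{2}\int_0^ydy'\,\Big(\frac{y'}{y}\Big)^{2+2p}\Big(\frac{\xi}{1-y'^2}\Big)^p .
\]
Let $X=y'^2/y^2$. Then $1-y'^2\ge1-X$ and $dy'\le dX/(2\sqrt X)$. By concavity, $X^{p+1/2}\le1-(p+\frac12)(1-X)$. Since also $1-y\ge\xi/2$,
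\[
R\le1-\Big(1-\frac{c_-}{2}\Big)\frac\xi2+\frac{c_+}{4}\left(\frac1{1-p}-\frac{p+\frac12}{2-p}\right)\xi^p
\le1-0.452\,\xi+0.262\,\xi^p .
\]
The concave function $0.262\,\xi^p$ lies below its tangent at $\xi=0.09$, and hence below $0.048+0.443\,\xi$. Thus $R<1.05$.

Both bounds are independent of $w$, so they can be integrated with $d\lambda(w)$. We conclude that $T$ maps $\mathcal K$ into itself, and that for every $h\in\mathcal K$
\begin{equation}\label{key}
0\le Th(Q^2)\le C\,h(Q^2),\qquad C=1+\min\left\{\frac1{20},\ \frac{4m^2}{3(Q^2+4m^2)}\right\}.
\end{equation}
The functions in $\mathcal K$ are increasing and concave, and $\mathrm E[s]=2m^2$. The first form of~(\ref{Delta}) and Jensen's inequality therefore give
\begin{equation}\label{keyD}
0\le\Delta[h]\le h(2m^2).
\end{equation}

\section{Charm and beauty contributions to the structure function}

We write $T_H$ and $\Delta_H$ for the transforms at $m=m_H$. Let $\ell=\frac23f=F_2-F_2^c-F_2^b$ be the light quark part of $F_2$. By~(\ref{main}), the measured structure functions obey
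\begin{equation}\label{cb}
F_2^c=\tfrac23\,T_c\,\ell,\qquad F_2^b=\tfrac16\,T_b\,\ell .
\end{equation}
Since $\Sigma=\frac79(f-T_cf)-\frac19(f-T_bf)$, Eq.~(\ref{expand}) gives
\begin{equation}\label{Slim}
\Sigma_\infty\equiv\lim_{Q^2\to\infty}\big(F_2-2.75F_2^c\big)=\tfrac76\,\Delta_c[\ell]-\tfrac16\,\Delta_b[\ell].
\end{equation}
Equations~(\ref{cb}) and~(\ref{Slim}) do not require the assumption~(\ref{pos}).

The approach to the limit also follows from~(\ref{expand}). If $f$ grows like $\ln s$, with $\theta f$ bounded, then for $Q^2\gg m_b^2$
\[
\Sigma-\Sigma_\infty\simeq\frac{7m_c^2-m_b^2}{3Q^2}\,f(Q^2).
\]
For $m_b^2>7m_c^2$ the limit is approached from below, whereas~\cite{KPR} found an approach from above. Our sign agrees with the on-shell photon--gluon fusion coefficient function~\cite{Witten}. There the logarithm is multiplied by $\zeta^2+(1-\zeta)^2+4\zeta(1-3\zeta)m^2/Q^2+\ldots$, where $\zeta$ is the momentum fraction. The integral of this factor over $\zeta$ is $\frac23(1-3m^2/Q^2+\ldots)$.

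We now eliminate $\ell$. First suppose, as in~\cite{KP2}, that the other heavy flavour has been subtracted from $F_2$. Define
\[
\hat F_c=F_2-F_2^b,\qquad \hat F_b=F_2-F_2^c,\qquad A_H=a_HT_H,\qquad a_c=\tfrac23,\quad a_b=\tfrac16 .
\]
Then $\hat F_H=(1+A_H)\ell$ and $F_2^H=A_H\ell$. Repeated substitution of $\ell=\hat F_H-A_H\ell$ gives
\[
F_2^H=\sum_{j=1}^{n-1}(-1)^{j-1}A_H^j\hat F_H+(-1)^{n-1}A_H^n\ell .
\]
The function $A_H^n\ell$ belongs to $\mathcal K$, and $A_H^n\hat F_H=(1+A_H)A_H^n\ell$. By~(\ref{key}),
\[
A_H^n\ell\le A_H^n\hat F_H\le(1+a_HC)\,A_H^n\ell .
\]
Hence, for every $n\ge1$ and every $Q^2>0$,
\begin{equation}\label{hier}
F_2^H=\sum_{j=1}^{n-1}(-1)^{j-1}A_H^j\hat F_H+(-1)^{n-1}\eta_n\,A_H^n\hat F_H,\qquad\frac1{1+a_HC}\le\eta_n\le1 .
\end{equation}
The two ends of the range of $\eta_n$ give a lower and an upper bound. For charm, $A_c^n\hat F_c\le0.7^n\hat F_c$, so the bounds differ by at most $\frac7{17}\,0.7^n\hat F_c$. For beauty the ratio $0.7$ is replaced by $0.175$.

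The lowest members of this sequence are simple. Taking $n=1$ and $n=2$ for charm, and $n=1$ for beauty, we get
\begin{equation}\label{charm}
\frac{2}{3+2C}\,T_c\hat F_c\ \le\ F_2^c\ \le\ \frac23\left(T_c\hat F_c-\frac{2}{3+2C}\,T_c^2\hat F_c\right),
\end{equation}
\begin{equation}\label{beauty}
\frac1{6+C}\,T_b\hat F_b\ \le\ F_2^b\ \le\ \frac16\,T_b\hat F_b .
\end{equation}
At large $Q^2$ the lower bound in~(\ref{charm}) becomes
\[
F_2^c\ge0.4\,\big(\hat F_c(Q^2)-\Delta_c[\hat F_c]\big)+O(Q^{2\gamma-2}).
\]
This has the form of~(\ref{old}), with $\Delta_c[\hat F_c]$ in place of $F_2(m_c^2)$. Unlike~(\ref{old}), the bound~(\ref{charm}) includes all powers of $m_c^2/Q^2$. It is never smaller than $10/17$ of the true $F_2^c$, because $T_c\hat F_c\ge T_c\ell=\frac32F_2^c$. The right-hand side of~(\ref{old}), by contrast, is zero or negative for $Q^2\le m_c^2$.

The example~(\ref{example}), with beauty omitted, shows how much is gained by passing to the exact value. The ratio $F_2^c/F_2$ equals $0.176$ at $Q^2=m_c^2$ and $0.264$ at $Q^2=4m_c^2$, where~(\ref{old}) gives $0$ and $0.221$. At large $Q^2$ the exact constant to be subtracted from $F_2$ is $\frac23\Delta=5.33\,m_c$, while~(\ref{old}) subtracts $F_2(m_c^2)=6.99\,m_c$.

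No heavy flavour data are in fact needed. Put $B=A_c+A_b$. Then $F_2=(1+B)\ell$, the operator $B$ preserves $\mathcal K$, and~(\ref{key}) gives $Bh\le\frac56\cdot\frac{21}{20}\,h=\frac78\,h$ for $h\in\mathcal K$. We apply $A_H$ to the identity
\[
\ell=\sum_{j=0}^{n-1}(-B)^jF_2+(-B)^n\ell
\]
and use $\ell\le F_2$. For every $n\ge1$ and every $Q^2>0$ we obtain
\begin{equation}\label{alone}
0\ \le\ (-1)^n\left[\frac{F_2^H}{F_2}-\frac{1}{F_2}\,A_H\sum_{j=0}^{n-1}(-B)^jF_2\right]\ \le\ \frac{21}{20}\,a_H\left(\frac78\right)^n .
\end{equation}
Thus the partial sums are alternately upper and lower bounds on $F_2^c/F_2$ and $F_2^b/F_2$, and they converge to these ratios uniformly in $Q^2$. In the limit, no bound based on $F_2$ can be stronger. By~(\ref{keyD}), the series $\Delta_H[\ell]=\sum_{j\ge0}(-1)^j\Delta_H[B^jF_2]$ also converges geometrically, so $\Sigma_\infty$ too is fixed by $F_2$.

By linearity, the series still converge to the correct values when $\mu$ is a signed measure, provided that~(\ref{growth}) holds with $|\mu|$ in place of $\mu$. The bounds are then no longer guaranteed.

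In this class, $F_2$ with massive $c$ and $b$ quarks also determines $\sigma$ uniquely. The series gives $f$. Equations~(\ref{Delta}) and~(\ref{DeltaP}), applied for all $m$, give $P$. Finally, $t^{2-\gamma}P$ is the multiplicative convolution of the bounded function $\sigma/r^{2-2\gamma}$ with an integrable kernel whose Mellin transform is proportional to
\[
\int_0^\infty dr\,r^{3-2\beta}K_0^2(r)=\frac{2^{1-2\beta}\,\Gamma(2-\beta)^4}{\Gamma(4-2\beta)},\qquad \mathrm{Re}\,\beta=\gamma .
\]
This transform has no zeros. By Wiener's theorem~\cite{Rudin}, convolution with such a kernel annihilates no non-zero bounded function, and uniqueness follows.

\section{Conclusions}

Within the leading-order dipole formula, the heavy quark structure function is the explicit and stable transform~(\ref{main}) of the light quark one. The scaling of $F_2-2.75F_2^c$ proposed in~\cite{KPR} holds for every admissible dipole cross section, and hence in the presence of leading $\ln(1/x)$ evolution and saturation. Its limit is given by~(\ref{Slim}).

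For a non-negative unintegrated gluon distribution, the one-sided asymptotic estimate~(\ref{old}) is replaced by the two-sided bounds~(\ref{hier}) and~(\ref{alone}). They hold at all $Q^2$ and converge to the exact values. Thus $F_2$, known as a function of $Q^2$ at one value of the energy variable, determines $F_2^c$ and $F_2^b$ at that value.

These results are exact for Eq.~(\ref{dip}), but not for full QCD. Valence quarks and the $O(\alpha_s)$ corrections to the photon wave function~\cite{BLP} are not included. In collinear factorization the difference of two flavours evolves as a non-singlet at $Q^2\gg m^2$~\cite{Buza}, so a slow violation of the scaling is expected beyond leading $\ln(1/x)$. The transform also uses $f$ at low virtualities, where the massless dipole formula is a model. If $\sigma$ is evaluated at $x(1+4m^2/Q^2)$ for heavy quarks, Eq.~(\ref{main}) holds with $f$ taken at that value of $x$, but the iterations of Section~4 need a common energy variable.

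No comparison with data has been made here. Describing the inclusive and charm data with one dipole amplitude is known to be difficult~\cite{Dai}. Equation~(\ref{cb}) offers a way to test whether the difficulty lies in the chosen parametrizations or in the dipole formula itself.

\end{document}
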